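\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.2in]{geometry}
\usepackage{cite}
\usepackage{hyperref}

\newcommand{\End}{\mathrm{End}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corol}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}
\title{On breaking endomorphisms of locally finite graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We disprove the Endomorphism Motion Conjecture of Imrich, Kalinowski, Lehner, and Pil\'sniak [Electron.\ J.\ Combin., 2014]. There is a connected Cayley graph of degree $14$ in which every non-identity endomorphism moves infinitely many vertices, but every $2$-coloring is preserved by such an endomorphism. Thus, Babai's infinite motion theorem does not extend from automorphisms to endomorphisms. Moreover, no finite number of colors repairs the conjecture. We construct graphs of maximum degree at most $\Delta$ that need $\Omega(\log\Delta)$ colors, and locally finite graphs that need infinitely many. The growth of the latter can be arbitrarily close to linear, which is best possible. The same construction gives finite graphs of bounded degree that need many colors although their endomorphism motion is linear in their order.
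\end{abstract}

\section{Introduction}

~\hfill Graphs are simple and undirected. Colorings need not be proper.

\medskip

In 1977, Babai showed that the vertices of an infinite regular tree can be colored with two colors so that only the identity automorphism preserves the coloring~\cite{B77}. The least number of colors that achieves this for a graph $G$ was later named the \emph{distinguishing number} $D(G)$ by Albertson and Collins~\cite{AC96}. A guiding principle in the area is that two colors suffice if the \emph{motion} of $G$, i.e., the least number of vertices moved by a non-identity automorphism, is large. For finite graphs, motion at least $2\log_2|\Aut(G)|$ is enough~\cite{CNS84,RS98}. Tucker~\cite{T11} conjectured that $D(G)\leq 2$ for every connected locally finite graph of infinite motion. This was established for trees~\cite{WZ07}, for graphs with countable automorphism group~\cite{ISTW15}, under growth restrictions~\cite{CIL14,L16}, and for maximum degree at most $5$~\cite{LPS22}. Babai~\cite{B22} proved the full conjecture, using the classification of finite simple groups. A list version has recently been given by Lei, Wang, and Zhao~\cite{LWZ26}. By an example of Lehner and M\"oller~\cite{LM15}, local finiteness cannot be dropped.

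In 2014, Imrich, Kalinowski, Lehner, and Pil\'sniak~\cite{IKLP14} carried these notions over to the endomorphism monoid $\End(G)$. The \emph{endomorphism distinguishing number} $D_e(G)$ is the least number of colors in a vertex coloring preserved by no non-identity endomorphism. The \emph{endomorphism motion} $m_e(G)$ is the least number of vertices moved by such an endomorphism. They showed that the result for finite graphs remains valid in this setting. For infinite graphs they proposed the \emph{Endomorphism Motion Conjecture}: if $G$ is connected and $2^{m_e(G)}\geq|\End(G)|$, then $D_e(G)=2$. They singled out the following special case as the \emph{Endomorphism Motion Conjecture for Countable Graphs}~\cite[Section 4]{IKLP14}:
\begin{center}
\emph{If $G$ is countable and connected and $m_e(G)$ is infinite, then $D_e(G)\leq 2$.}
\end{center}
They proved it for trees and for graphs with countable endomorphism monoid. By Babai's theorem it also holds for locally finite graphs with $\End(G)=\Aut(G)$. To our knowledge both conjectures have remained open. Note that the graph of Lehner and M\"oller is no counterexample: it has vertices with nested neighborhoods, so its endomorphism motion is $1$.

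Here we show that both conjectures are false, already for a $14$-regular Cayley graph of $\Z_8\times\Z$ (Theorem~\ref{thm:cayley}). We then show that they cannot be rescued by allowing more colors. For every $q$ there is a connected graph of maximum degree $2^{O(q)}$ and linear growth with infinite endomorphism motion and $D_e>q$ (Theorem~\ref{thm:bounded}). There even is a connected locally finite graph with infinite endomorphism motion and $D_e=\aleph_0$, and its growth can be kept below $r\,g(r)$ for any unbounded non-decreasing function $g$ (Theorem~\ref{thm:infinite}). The graphs in these two theorems have trivial automorphism group. In the other direction, bounded degree or linear growth makes $D_e$ finite (Propositions~\ref{prop:degree} and~\ref{prop:growth}), so Theorem~\ref{thm:infinite} is best possible in both respects. Finally, Babai asked whether, up to finitely many exceptions, connected graphs of given maximum degree and sufficiently large motion satisfy $D\leq 2$, see~\cite{IKPW21}. The analogue for endomorphisms fails for any number of colors, even if the motion is linear in the order of the graph (Theorem~\ref{thm:finite}). We close with some open questions.

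\section{Preliminaries}

An \emph{endomorphism} of a graph $G=(V,E)$ is a mapping $\varphi:V\to V$ that sends edges to edges. It \emph{moves} $v$ if $\varphi(v)\neq v$, and it \emph{fixes} $v$ otherwise. A \emph{$q$-coloring} of a set is a mapping $c$ from it to a set of $q$ colors, and a mapping $\varphi$ \emph{preserves} $c$ if $c\circ\varphi=c$. Thus, $D_e(G)>q$ means that every $q$-coloring of $V$ is preserved by some non-identity endomorphism.

A graph is \emph{locally finite} if all its degrees are finite, and $\Delta(G)$ denotes the supremum of the degrees. For a vertex $o$ of a connected locally finite graph, let $\beta_o(r)$ be the number of vertices at distance at most $r$ from $o$. The graph has \emph{linear growth} if $\beta_o(r)=O(r)$, which does not depend on the choice of $o$. We write $\N=\{0,1,2,\ldots\}$.

\section{Collapsing color classes and a Cayley graph}\label{sec:cayley}

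In this section we give a short disproof of the conjectures (Theorem~\ref{thm:cayley}). It is independent of the later sections.

Let $H$ be the direct product of $K_8$ and the two-way infinite path. That is, $H$ has vertex set $\Z_8\times\Z$, and its edges are the pairs $\{(i,n),(j,n+1)\}$ with $i\neq j$. It is the Cayley graph of $\Z_8\times\Z$ with respect to the generating set $\{(a,\pm1)\mid a\neq 0\}$, so it is connected and $14$-regular. We call $\Z_8\times\{n\}$ the \emph{level} $n$ of $H$.

\begin{lemma}\label{lem:Hmotion}
Every non-identity endomorphism of $H$ moves infinitely many vertices.
\end{lemma}
\begin{proof}
Let $\varphi\in\End(H)$ fix all vertices in the levels $n$ with $|n|\geq p$. Any other vertex lies on a path of length $2p$ from level $-p$ to level $p$. The image of this path is a walk of the same length with the same ends, so it goes up by one level in each step. Hence, $\varphi$ maps each level to itself. Suppose that $\varphi$ fixes level $n+1$ pointwise. Then $\varphi(i,n)$ is a vertex of level $n$ adjacent to all $(j,n+1)$ with $j\neq i$, and thus it equals $(i,n)$. By downward induction $\varphi$ is the identity.
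\end{proof}

\begin{lemma}\label{lem:Hcolor}
Every $2$-coloring of $H$ is preserved by a non-identity endomorphism.
\end{lemma}
\begin{proof}
The coloring of level $n$ splits $\Z_8$ into color classes $S_n$ and $L_n$ with $|S_n|\leq|L_n|$, where $S_n$ may be empty. The idea is to collapse each class to one of its elements, except in stretches where the small classes leave no room for this. Call $n$ \emph{frozen} if there are $n'\leq n\leq n''$ such that $|S_{n'}|=|S_{n''}|=1$ and $|S_j|\leq 2$ for all $n'\leq j\leq n''$. The definition immediately gives:
\begin{enumerate}[(a)]
\item if $n$ is not frozen, then $|S_n|\neq 1$;
\item if $n$ is frozen and one of $n-1,n+1$ is not, then $|S_n|=1$.
\end{enumerate}

We first choose the images $A_n\subseteq S_n$ of the small classes. Put $A_n=S_n$ if $n$ is frozen or $S_n=\varnothing$. For the other $n$ we claim that one-element sets $A_n$ can be chosen such that
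\begin{equation}\label{eq:A}
A_n\cap A_{n+1}=\varnothing\quad\text{unless both $n$ and $n+1$ are frozen.}
\end{equation}
Let $J$ be a maximal interval of non-frozen integers. By (b), the integers adjacent to $J$ satisfy $|A_n|=|S_n|=1$. By (a), for $n\in J$ we can choose $A_n$ avoiding any one prescribed element. If $J$ is infinite, we therefore choose the sets one by one, moving away from the end of $J$, or away from $0$ if $J=\Z$. If $J$ is finite, then it contains some $j$ with $|S_j|\geq 3$, since otherwise its elements would be frozen. In this case we move from both ends of $J$ towards $j$, and choose $A_j$ last. This proves the claim.

Next we choose the images of the large classes. All sets $A_n$ have at most two elements. If $n$ is frozen, then $|L_n|\geq 6$. If it is not, then $|L_n|\geq 4$, and $|A_{n-1}|,|A_{n+1}|\leq 1$ by (b). In both cases $L_n\setminus(A_{n-1}\cup A_{n+1})$ has at least two elements. Moving away from $0$, we pick an element $b_n$ of this set for every $n$, such that $b_n\neq b_{n+1}$.

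Let $f_n:\Z_8\to\Z_8$ map $L_n$ to $b_n$, and $S_n$ to $A_n$. If $n$ is frozen we take the identity on $S_n$, and otherwise there is only one possibility. The mapping $\varphi(i,n)=(f_n(i),n)$ preserves the coloring, and it is not injective because $|L_n|\geq 4$. To see that it is an endomorphism, suppose that $f_n(i)=f_{n+1}(j)$. This element lies in
\[(A_n\cup\{b_n\})\cap(A_{n+1}\cup\{b_{n+1}\})=A_n\cap A_{n+1}.\]
Hence $i\in S_n$ and $j\in S_{n+1}$, and by~\eqref{eq:A} both $n$ and $n+1$ are frozen. It follows that $i=f_n(i)=f_{n+1}(j)=j$, as required.
\end{proof}

Since $H$ is countable, $|\End(H)|\leq 2^{\aleph_0}=2^{m_e(H)}$. Thus, the two lemmas give:

\begin{theorem}\label{thm:cayley}
The connected $14$-regular Cayley graph $H$ has infinite endomorphism motion and $D_e(H)\geq 3$. In particular, the Endomorphism Motion Conjecture and its version for countable graphs are false.
\end{theorem}

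\section{Replacing implications by edges}\label{sec:graph}

In order to withstand more colors, we want a graph in which a vertex can move in several directions, and each direction forces a different further vertex to move. The implications will guarantee large motion, while the choice of direction will allow us to evade a given coloring. In this section we turn any such system of implications into a graph (Lemma~\ref{lem:graph}).

Fix a finite non-empty set $T$ of \emph{directions}. A \emph{block} is a finite non-empty poset together with a direction $d(u,v)\in T$ for every pair $u<v$, such that
\begin{equation}\label{eq:block}
d(u,v)=d(u,w)\quad\text{whenever } u<v\leq w.
\end{equation}
The elements strictly above $u$ are split into the \emph{cones} $C(u,t)=\{v>u\mid d(u,v)=t\}$, where $t\in T$. Cones may be empty.

Let $I=\N$, or $I=\Z_m$ with $m\geq 4$. A \emph{system} over $I$ is a set $X$ partitioned into finite non-empty \emph{levels} $X_n$, $n\in I$, together with mappings $\sigma_t:X\to X$, $t\in T$, such that:
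\begin{enumerate}[(S1)]
\item each level is a disjoint union of blocks, and elements of different blocks are incomparable;
\item $\sigma_t(X_n)\subseteq X_{n+1}$ for all $n\in I$ and $t\in T$;
\item for each block $B$, the elements $\sigma_t(u)$ with $(u,t)\in B\times T$ lie in $|B||T|$ different blocks.
\end{enumerate}
A mapping $f:X\to X$ is \emph{admissible} if for every $u$ moved by $f$ there is a $t\in T$ such that $f(u)\in C(u,t)$ and $f$ moves $\sigma_t(u)$. In particular, $f(u)\geq u$ for all $u\in X$.

\begin{lemma}\label{lem:graph}
For every system $X$ over $I$ there is a connected locally finite graph $G_X$, whose vertex set contains $X$, such that:
\begin{enumerate}[i)]
\item every admissible mapping, extended by the identity, is an endomorphism of $G_X$;
\item if all levels have at most $N$ elements, then $\Delta(G_X)\leq 5N$;
\item if $I=\N$, then every non-identity endomorphism of $G_X$ moves infinitely many vertices, $\Aut(G_X)$ is trivial, and some vertex $o$ satisfies $\beta_o(r)\leq 2r+11\sum_{n=0}^r|X_n|$ for all $r$;
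\item if $I=\Z_m$, then $G_X$ has $11|X|$ vertices, and every non-identity endomorphism moves at least $m$ of them.
\end{enumerate}
\end{lemma}

Controlling endomorphisms through an auxiliary subgraph that they cannot deform is a classical method, going back to Hedrl\'in and Pultr~\cite{HP65}, see also~\cite[Chapter 4]{HN04}. Arcs that keep one part of a graph fixed whenever certain other parts are fixed occur in the representation of lattices by Knauer and Puig i Surroca~\cite{KP22}. Our setting has an additional constraint: an auxiliary vertex that moved along with $X$ could be obstructed by the coloring. Therefore, we express the implications by edges inside $X$ only.

\subsection{Construction of $G_X$}

Enumerate $X$ as $x_0,x_1,\ldots$, level by level, starting with $X_0$. Let $R=\Z$ if $I=\N$, and $R=\Z_{10|X|}$ if $I=\Z_m$. The vertex set of $G_X$ is the disjoint union of $X$ and $R$. There are three kinds of edges.

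\paragraph{The spine:} Every $i\in R$ is joined to $i\pm1$ and $i\pm2$.

\paragraph{The marker edges:} The vertices $10j$ and $10j+5$ of $R$ are the \emph{markers} of $x_j$. Both are joined to all $x\in X$ with $x\geq x_j$. Note that markers are pairwise non-adjacent, and that the two markers of $x_j$ have no common neighbor in $R$.

\paragraph{The links:} For $u\in X$ and $t\in T$, the \emph{link} of $(u,t)$ consists of all edges $\{x,y\}$ with $x\geq u$ and $y\geq\sigma_t(u)$, except those with $x\in C(u,t)$ and $y=\sigma_t(u)$.

\medskip

By (S2) and (S3), and since $n+2\neq n$ in $I$, the link of $(u,t)$ contains all edges between the block of $u$ and the block of $\sigma_t(u)$. In particular,
\begin{equation}\label{eq:link}
\text{$\sigma_t(u)$ is adjacent to $u$, but to no element of $C(u,t)$.}
\end{equation}
The graph is locally finite because the levels are finite. It is connected because the spine is connected and every element of $X$ is adjacent to its markers.

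\subsection{Description of the endomorphisms}

We begin with the endomorphisms that do not move the spine.

\begin{lemma}\label{lem:admissible}
The endomorphisms of $G_X$ that fix $R$ pointwise are exactly the admissible mappings, extended by the identity.
\end{lemma}
\begin{proof}
Let $\varphi\in\End(G_X)$ fix $R$ pointwise and let $u\in X$. Then $\varphi(u)$ is a common neighbor of the two markers of $u$, so $\varphi(u)\in X$ and $\varphi(u)\geq u$. If $u$ is moved, then $\varphi(u)\in C(u,t)$ for some $t$, and by~\eqref{eq:link} also $\sigma_t(u)$ is moved. Thus, the restriction of $\varphi$ to $X$ is admissible.

Conversely, let $f$ be admissible. Spine edges are fixed, and marker edges are sent to marker edges since $f(x)\geq x$ for all $x\in X$. Let $\{x,y\}$ belong to the link of $(u,t)$, with $x\geq u$ and $y\geq\sigma_t(u)$. Then $f(x)\geq u$ and $f(y)\geq\sigma_t(u)$. Suppose that $\{f(x),f(y)\}$ does not belong to this link, i.e., $f(x)\in C(u,t)$ and $f(y)=\sigma_t(u)$. Then $y=\sigma_t(u)$ and this element is fixed by $f$. Since $\{x,y\}$ is in the link, $x\notin C(u,t)$. If $x>u$, then~\eqref{eq:block} gives $d(u,x)=d(u,f(x))=t$, a contradiction. Hence $x=u$ and $f(u)\in C(u,t)$. Since the cones of $u$ are disjoint, admissibility implies that $f$ moves $\sigma_t(u)$, again a contradiction.
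\end{proof}

There may be further endomorphisms, but they have large motion.

\begin{lemma}\label{lem:spine}
An endomorphism $\varphi$ of $G_X$ fixes $R$ pointwise in each of the following cases:
\begin{enumerate}[(a)]
\item $I=\Z_m$ and $\varphi$ moves fewer than $m$ vertices;
\item $I=\N$ and $\varphi$ moves finitely many vertices;
\item $I=\N$ and $\varphi$ is an automorphism.
\end{enumerate}
\end{lemma}
\begin{proof}
No element of $X$ lies in a triangle. Indeed, $X$ itself contains no triangle, since links join consecutive levels and $m\geq 4$. The neighbors in $X$ of a marker lie in one block, so they are pairwise non-adjacent. Finally, no two markers are adjacent. On the other hand, every vertex of $R$ lies in a triangle. Therefore, $\varphi(R)\subseteq R$.

We treat (a) and (b) together. In case (b), let $m$ be any integer exceeding the number of moved vertices. Given $i\in R$, there are $a,b\in\{1,\ldots,m\}$ such that $i-2a$ and $i+2b$ are fixed. The image of the path $i-2a,i-2a+2,\ldots,i+2b$ is a walk in the spine with the same ends. It has $a+b$ steps, each in $\{\pm1,\pm2\}$. Let $s\in\Z$ be their sum. In case (b) we have $s=2(a+b)$. In case (a) this holds modulo $10|X|$, and since
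\[|s-2(a+b)|\leq 4(a+b)\leq 8m<10|X|,\]
it holds in $\Z$ as well. Hence all steps equal $2$, and $\varphi(i)=i$.

In case (c), $\varphi$ restricts to an automorphism of the spine. The edges $\{i,i+1\}$ lie in two triangles and the edges $\{i,i+2\}$ in one. Thus, $\varphi$ acts on $R=\Z$ as a translation or a reflection. It also maps the set $\{0,5,10,\ldots\}$ of markers onto itself, because these are the vertices of $R$ with a neighbor in $X$. So it is the identity on $R$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:graph}]
Part i) is contained in Lemma~\ref{lem:admissible}. For ii), an element of $X$ has at most $2N$ neighbors in $X$ and at most $2N$ in $R$, while a vertex of $R$ has degree at most $N+4\leq 5N$.

An admissible mapping that moves an element of $X_n$ also moves an element of $X_{n+1}$. Hence, unless it is the identity, it moves infinitely many elements if $I=\N$, and at least $m$ elements if $I=\Z_m$. Together with Lemmas~\ref{lem:admissible} and~\ref{lem:spine} this gives iv) and the first claim of iii). If $I=\N$, the same lemmas show that an automorphism fixes $R$ pointwise and permutes each block in such a way that every $u$ is sent to some $v\geq u$. Since blocks are finite, it is the identity.

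It remains to bound the growth when $I=\N$. Put $h(x)=n$ for $x\in X_n$. For $i\in R$ put $h(i)=h(x_{\lfloor i/10\rfloor})$ if $i\geq 0$, and $h(i)=\lfloor i/2\rfloor$ if $i<0$. The values of $h$ at adjacent vertices differ by at most $1$. Each $n\geq0$ is attained $11|X_n|$ times, and each $n<0$ twice. As $h(0)=0$, the bound follows with $o=0\in R$.
\end{proof}

\section{Forcing many colors}\label{sec:colors}

We now construct the systems behind our main results, Theorems~\ref{thm:bounded}, \ref{thm:finite}, and~\ref{thm:infinite}. From here on the set of directions is $T=\Z_{16}$.

\begin{lemma}\label{lem:system}
For every positive integer $q$ there is an integer $N_q$ with $11N_q\leq 2^{1050q}$ and the following property. For $I=\N$, and for $I=\Z_m$ with any $m\geq4$, there is a system $X(q,I)$ over $I$, with all levels of size $N_q$, every $q$-coloring of which is preserved by a non-identity admissible mapping.
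\end{lemma}

The proof has two ingredients. The first is a block in which, whatever the coloring, most elements find their own color in every direction. The second is a way of linking the blocks such that the exceptional elements cannot accumulate from level to level.

\subsection{The blocks}

Our blocks are the reachability orders of butterfly networks, see e.g.~\cite{Le92}. For a positive integer $\ell$ let $B_\ell=\{1,\ldots,\ell\}\times T^\ell$, ordered by
\[(r,w)\leq(s,w')\iff r\leq s\ \text{ and }\ w_i=w'_i\text{ for all $i$ with $i<r$ or $i\geq s$}.\]
This is a partial order, and $(r,w)<(s,w')$ implies $r<s$. For such a pair set
\[d((r,w),(s,w'))=w'_r-w_r.\]
If moreover $(s,w')\leq(p,w'')$, then $w''_r=w'_r$, because $r<s$. Hence~\eqref{eq:block} holds, and $B_\ell$ is a block.

Given a coloring of a block, call an element $u$ \emph{bad} if for some $t\in T$ no element of $C(u,t)$ has the color of $u$.

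\begin{lemma}\label{lem:bad}
In every $q$-coloring of $B_\ell$ at most $\frac{16q}{\ell}|B_\ell|$ elements are bad.
\end{lemma}
\begin{proof}
Let $e_1,\ldots,e_\ell$ be the unit vectors of $T^\ell$, and fix $t\in T$. The sets
\[\{(r,w+t(e_1+\cdots+e_{r-1}))\mid 1\leq r\leq\ell\},\qquad w\in T^\ell,\]
partition $B_\ell$ into $|B_\ell|/\ell$ chains. If $u<v$ lie in one of these chains, then $v\in C(u,t)$. Thus, if the color of $u$ does not occur in $C(u,t)$, then $u$ is the largest element of its color in its chain. There are at most $q|B_\ell|/\ell$ such elements. Summing over the $16$ directions gives the bound.
\end{proof}

\subsection{The links}

Given $q$, let $\ell=128q$ and $k=|B_\ell|=128q\cdot 2^{512q}$. Let $Y$ be the disjoint union of $32k$ copies of $B_\ell$, and put $N=N_q=|Y|=32k^2$. Then
\[11N=352\cdot 2^{14}q^2\,2^{1024q}\leq 2^{23+1026q}\leq 2^{1050q}.\]
The next lemma is a variant of Pinsker's counting argument for expanders~\cite{P73}.

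\begin{lemma}\label{lem:expander}
There are mappings $\tau_t:Y\to Y$, $t\in T$, such that:
\begin{enumerate}[(a)]
\item for each block $B$ of $Y$, the elements $\tau_t(u)$ with $(u,t)\in B\times T$ lie in $16k$ different blocks;
\item for every $Z\subseteq Y$ with $|Z|\leq N/4$, at most $N/8$ elements $u\in Y$ satisfy $\tau_t(u)\in Z$ for all $t\in T$.
\end{enumerate}
\end{lemma}
\begin{proof}
Go through the pairs $(u,t)\in Y\times T$ in a fixed order. Exclude all blocks that contain a previously chosen value $\tau_{t'}(u')$ with $u'$ in the block of $u$. Then choose $\tau_t(u)$ uniformly at random among the elements of the remaining blocks. This guarantees (a). Fewer than $16k$ of the $32k$ blocks are excluded, so each choice is made among at least $N/2$ elements.

Let $Z,U\subseteq Y$ with $|Z|\leq N/4$ and $|U|>N/8$. Conditioned on any earlier choices, each value falls in $Z$ with probability at most $1/2$. Hence, the probability that $\tau_t(u)\in Z$ for all $(u,t)\in U\times T$ is at most $2^{-16|U|}<2^{-2N}$. There are at most $2^{2N}$ pairs $(Z,U)$, so (b) holds with positive probability.
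\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:system}]
Let $X=X(q,I)$ have levels $X_n=Y\times\{n\}$, each with the blocks of $Y$, and put $\sigma_t(u,n)=(\tau_t(u),n+1)$. By Lemma~\ref{lem:expander}(a) this is a system.

Fix a $q$-coloring of $X$ and let $W$ be the set of its bad elements. By Lemma~\ref{lem:bad} and the choice of $\ell$, the set $W$ has at most $N/8$ elements in each level. Define $Z_0=\varnothing$ and
\[Z_{j+1}=W\cup\{u\in X\mid \sigma_t(u)\in Z_j\text{ for all }t\in T\}.\]
By induction, $Z_j\subseteq Z_{j+1}$ for all $j$. If $Z_j$ has at most $N/4$ elements in each level, then by Lemma~\ref{lem:expander}(b) the set $Z_{j+1}$ has at most $N/8+N/8$ elements in each level. Hence this bound holds for all $j$, and also for the increasing union $Z=\bigcup_j Z_j$. In particular, $Z\neq X$.

Let $u\in X\setminus Z$. There is a $t\in T$ with $\sigma_t(u)\notin Z$. Indeed, otherwise all $16$ elements $\sigma_t(u)$ would lie in a common $Z_j$, and then $u\in Z_{j+1}$. Since $u$ is not bad, we can pick an element $f(u)\in C(u,t)$ with the color of $u$. For $u\in Z$ put $f(u)=u$. The mapping $f$ preserves the coloring and moves exactly the elements of $X\setminus Z$. So it is not the identity, and by the choice of the directions it is admissible.
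\end{proof}

\subsection{The graphs}

A $q$-coloring of $G_{X(q,I)}$ restricts to a $q$-coloring of $X(q,I)$. Therefore, Lemma~\ref{lem:system} and Lemma~\ref{lem:graph}~i) show that $D_e(G_{X(q,I)})>q$. Taking $I=\N$ in the remaining parts of Lemma~\ref{lem:graph}, we obtain:

\begin{theorem}\label{thm:bounded}
For every positive integer $q$ there is a connected graph $G$ with infinite endomorphism motion, $\Delta(G)\leq 2^{1050q}$, and $D_e(G)>q$. Moreover, $G$ has linear growth and trivial automorphism group.
\end{theorem}

Taking $I=\Z_m$ instead gives:

\begin{theorem}\label{thm:finite}
For all integers $q\geq 1$ and $m\geq 4$ there is a connected graph $G$ on at most $2^{1050q}m$ vertices with $m_e(G)\geq m$, $\Delta(G)\leq 2^{1050q}$, and $D_e(G)>q$.
\end{theorem}

Finally, we combine the systems for all values of $q$ in one graph.

\begin{theorem}\label{thm:infinite}
Let $g:\N\to\mathbb R$ be non-decreasing and unbounded. There is a connected locally finite graph $G$ with infinite endomorphism motion and $D_e(G)=\aleph_0$. Moreover, $G$ has trivial automorphism group, and $\beta_o(r)\leq r\,g(r)$ for some vertex $o$ and all sufficiently large $r$.
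\end{theorem}
\begin{proof}
Choose integers $0=n_1<n_2<\cdots$ such that $g(n_q)\geq 2+22(N_1+\cdots+N_q)$ for all $q\geq2$. Let $X$ be the disjoint union of the systems $X(q,\N)$, $q\geq1$, where level $n$ of $X(q,\N)$ is placed in level $n+n_q$ of $X$. All levels of $X$ are finite and non-empty, so $X$ is a system over $\N$. By Lemma~\ref{lem:graph}, the graph $G=G_X$ is connected and locally finite, has trivial automorphism group, and each of its non-identity endomorphisms moves infinitely many vertices.

Consider a $q$-coloring of $G$ with $q$ finite. By Lemma~\ref{lem:system}, its restriction to $X(q,\N)$ is preserved by a non-identity admissible mapping. Extended by the identity, this mapping is admissible for $X$, and hence it yields an endomorphism of $G$ that preserves the coloring. Thus $D_e(G)$ is infinite, and since $G$ is countable it equals $\aleph_0$.

For $r\geq n_2$, let $q$ be maximal with $n_q\leq r$. The levels $X_0,\ldots,X_r$ have at most $N_1+\cdots+N_q$ elements each, so
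\[\beta_o(r)\leq 2r+11(r+1)(N_1+\cdots+N_q)\leq r\,g(n_q)\leq r\,g(r).\qedhere\]
\end{proof}

\section{Breaking all endomorphisms}\label{sec:upper}

We show here that the graph in Theorem~\ref{thm:infinite} can have neither bounded degree nor linear growth. The first proposition uses the greedy argument behind the bound $D(G)\leq\Delta(G)+1$, see~\cite{CT06,KWZ06}. It needs no assumption on the motion.

\begin{prop}\label{prop:degree}
Every connected graph $G$ of finite maximum degree $\Delta$ has $D_e(G)\leq\Delta+1$.
\end{prop}
\begin{proof}
Give a vertex $o$ the color $0$ and run a breadth-first search from $o$. When a vertex $p$ is processed, call its uncolored neighbors its \emph{children}. Give them different colors from $\{1,\ldots,\Delta\}$ that do not occur on the other neighbors of $p$. Then each child of $p$ is the only neighbor of $p$ with its color. An endomorphism preserving the coloring fixes $o$, and if it fixes $p$, then it fixes the children of $p$. Hence it is the identity.
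\end{proof}

\begin{prop}\label{prop:growth}
Let $G$ be a connected locally finite graph with infinite endomorphism motion. If $\liminf_{r\to\infty}\beta_o(r)/r<\infty$ for some vertex $o$, then $D_e(G)$ is finite.
\end{prop}
\begin{proof}
Let $V_r$ be the set of vertices at distance $r$ from $o$. By assumption there is an integer $s$ such that $|V_r|\leq s$ for infinitely many $r\geq1$. Call such $r$ \emph{small}. Give $o$ a color of its own. For $r\geq 1$, color $v\in V_r$ with a pair $(r\bmod 3,\ a(v))$, where $a(v)\in\{1,\ldots,s\}$ and $a$ is injective on $V_r$ whenever $r$ is small. This uses at most $3s+1$ colors.

Let $\varphi\in\End(G)$ preserve the coloring. It fixes $o$. If $\varphi(V_{r-1})\subseteq V_{r-1}$, then the vertices of $\varphi(V_r)$ have distance $r-2$, $r-1$, or $r$ from $o$, and their colors exclude the first two values. So $\varphi(V_r)\subseteq V_r$ for all $r$, and $\varphi$ fixes $V_r$ pointwise if $r$ is small. For small $r$, the mapping that agrees with $\varphi$ on $V_0\cup\cdots\cup V_r$ and with the identity elsewhere is therefore an endomorphism. It moves finitely many vertices, so it is the identity. As there are arbitrarily large small $r$, also $\varphi$ is the identity.
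\end{proof}

For $\Delta\geq2$, let $F(\Delta)$ be the maximum of $D_e(G)$ over all connected graphs $G$ with infinite endomorphism motion and maximum degree at most $\Delta$. By Babai's theorem~\cite{B22}, the corresponding function for automorphisms is constantly $2$. In contrast, Theorem~\ref{thm:bounded} and Proposition~\ref{prop:degree} yield:

\begin{corol}\label{cor:F}
For all $\Delta\geq2$ we have $\frac{1}{1050}\log_2\Delta<F(\Delta)\leq\Delta+1$.
\end{corol}

\section{Comments}

We have seen that infinite endomorphism motion gives no bound on the number of colors needed to break all endomorphisms of a locally finite graph. Several quantitative questions remain, the first being the gap in Corollary~\ref{cor:F}. We have not optimized the constant. The logarithm, however, comes from the blocks of Section~\ref{sec:colors}: their height has to exceed the number of colors, and their size is exponential in their height. We do not know whether $F(\Delta)=O(\log\Delta)$.

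Another question is the least degree for which the conjecture fails. We have $F(2)=2$, since the two-way infinite path has endomorphism distinguishing number $2$ by~\cite{IKLP14}, and $F(14)\geq3$ by Theorem~\ref{thm:cayley}. Is $F(3)=2$? By Proposition~\ref{prop:degree}, no general construction can reduce the maximum degree to $3$ without sometimes lowering $D_e$.

\bigskip

One may also look for classes of graphs in which some form of the conjecture survives. It holds for countable trees~\cite{IKLP14}. The graph $H$ of Section~\ref{sec:cayley} shows that neither vertex-transitivity nor bounded treewidth suffices for two colors. On the other hand, the graphs of Theorem~\ref{thm:bounded} have no symmetry at all, so we ask whether $D_e$ is bounded by an absolute constant on connected locally finite vertex-transitive graphs with infinite endomorphism motion. Finally, all our examples rely on vertices with many common neighbors. It would be interesting to know whether the conjecture holds for locally finite graphs that are planar, or that contain no $4$-cycle.

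\small
\begin{thebibliography}{99}

\bibitem{AC96} M.~O. Albertson and K.~L. Collins, \emph{Symmetry breaking in graphs}, Electron. J. Combin., 3 (1996), R18.

\bibitem{B77} L.~Babai, \emph{Asymmetric trees with two prescribed degrees}, Acta Math. Acad. Sci. Hungar., 29 (1977), pp.~193--200.

\bibitem{B22} L.~Babai, \emph{Asymmetric coloring of locally finite graphs and profinite permutation groups: Tucker's Conjecture confirmed}, J. Algebra, 607 (2022), pp.~64--106.

\bibitem{CNS84} P.~J. Cameron, P.~M. Neumann, and J.~Saxl, \emph{On groups with no regular orbits on the set of subsets}, Arch. Math., 43 (1984), pp.~295--296.

\bibitem{CT06} K.~L. Collins and A.~N. Trenk, \emph{The distinguishing chromatic number}, Electron. J. Combin., 13 (2006), R16.

\bibitem{CIL14} J.~Cuno, W.~Imrich, and F.~Lehner, \emph{Distinguishing graphs with infinite motion and nonlinear growth}, Ars Math. Contemp., 7 (2014), pp.~201--213.

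\bibitem{HP65} Z.~Hedrl\'in and A.~Pultr, \emph{Symmetric relations (undirected graphs) with given semigroups}, Monatsh. Math., 69 (1965), pp.~318--322.

\bibitem{HN04} P.~Hell and J.~Ne\v{s}et\v{r}il, \emph{Graphs and Homomorphisms}, Oxford University Press, 2004.

\bibitem{IKLP14} W.~Imrich, R.~Kalinowski, F.~Lehner, and M.~Pil\'sniak, \emph{Endomorphism breaking in graphs}, Electron. J. Combin., 21 (2014), P1.16.

\bibitem{IKPW21} W.~Imrich, R.~Kalinowski, M.~Pil\'sniak, and M.~Wo\'zniak, \emph{On asymmetric colourings of claw-free graphs}, Electron. J. Combin., 28 (2021), P3.25.

\bibitem{ISTW15} W.~Imrich, S.~M. Smith, T.~W. Tucker, and M.~E. Watkins, \emph{Infinite motion and 2-distinguishability of graphs and groups}, J. Algebraic Combin., 41 (2015), pp.~109--122.

\bibitem{KWZ06} S.~Klav\v{z}ar, T.-L. Wong, and X.~Zhu, \emph{Distinguishing labellings of group action on vector spaces and graphs}, J. Algebra, 303 (2006), pp.~626--641.

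\bibitem{KP22} K.~Knauer and G.~Puig i Surroca, \emph{On endomorphism universality of sparse graph classes}, arXiv:2209.15453, 2022.

\bibitem{L16} F.~Lehner, \emph{Distinguishing graphs with intermediate growth}, Combinatorica, 36 (2016), pp.~333--347.

\bibitem{LM15} F.~Lehner and R.~G. M\"oller, \emph{Local finiteness, distinguishing numbers, and Tucker's conjecture}, Electron. J. Combin., 22 (2015), P4.19.

\bibitem{LPS22} F.~Lehner, M.~Pil\'sniak, and M.~Stawiski, \emph{Distinguishing infinite graphs with bounded degrees}, J. Graph Theory, 101 (2022), pp.~52--65.

\bibitem{LWZ26} H.~Lei, Y.~Wang, and Y.~Zhao, \emph{Colorings breaking prescribed families of graph automorphisms}, arXiv:2611.02762, 2026.

\bibitem{Le92} F.~T. Leighton, \emph{Introduction to Parallel Algorithms and Architectures: Arrays, Trees, Hypercubes}, Morgan Kaufmann, 1992.

\bibitem{P73} M.~S. Pinsker, \emph{On the complexity of a concentrator}, in Proc. 7th International Teletraffic Congress, Stockholm, 1973, pp.~318/1--318/4.

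\bibitem{RS98} A.~Russell and R.~Sundaram, \emph{A note on the asymptotics and computational complexity of graph distinguishability}, Electron. J. Combin., 5 (1998), R23.

\bibitem{T11} T.~W. Tucker, \emph{Distinguishing maps}, Electron. J. Combin., 18 (2011), P50.

\bibitem{WZ07} M.~E. Watkins and X.~Zhou, \emph{Distinguishability of locally finite trees}, Electron. J. Combin., 14 (2007), R29.

\end{thebibliography}

\end{document}
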